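\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{\widehat{\mathcal D}}
\newcommand{\K}{{\bf K}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\Ord}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Super Triangles or Super Hexagons?\\
Phase Selection by a Weakly Damped Mode in Two--Frequency Forced Faraday Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superlattice pattern seen in Faraday experiments with forcing frequencies in the ratio 6/7 has triangular symmetry. Its lattice angle has been explained by a weakly damped harmonic mode that oscillates at the difference frequency. That explanation rests on cubic amplitude equations, which cannot distinguish super triangles from super hexagons. Here we compute the two quintic coefficients that decide between them, in closed form, for the Zhang--Vi\~nals equations in the limit of weak damping. Both are dominated by the scattering of the difference frequency mode off the pattern, and both change sign as that mode is tuned through resonance. For the ratios 4/5, 6/7 and 8/9, super triangles are preferred when the natural frequency of the mode lies below the difference frequency, and super hexagons when it lies above. For the ratio 6/7 we also evaluate the quadratic and cubic coefficients and bound the remainder. This proves that, for sufficiently weak damping, the equations on the periodic cell have stable super triangles on one side of the resonance and stable super hexagons on the other. The range of forcing covered is explicit and contains the point where simple hexagons lose stability.
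\end{abstract}

\section{Introduction}

A fluid layer that is shaken vertically develops standing surface waves once the acceleration passes a threshold. If the drive contains two commensurate frequencies in a ratio $m/n$, the waves can form quasipatterns~\cite{ef} and superlattice patterns~\cite{kpg,af}. The best known superlattice state was found by Kudrolli, Pier and Gollub~\cite{kpg} with $m/n=6/7$. It consists of two sets of hexagons at a relative angle of $21.8^\circ$, displaced so that their sum has only three--fold rotational symmetry.

A theory of this state has to explain both the angle and the displacement. Silber and Proctor~\cite{sp}, building on Dionne, Silber and Skeldon~\cite{dss}, showed that the displacement is arbitrary in the amplitude equations up to fourth order. It is fixed by two quintic terms with coefficients $c_1$ and $c_2$. Super triangles are preferred if $4c_1+5c_2<0$, and super hexagons if $4c_1+5c_2>0$.

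The angle was explained by Silber, Topaz and Skeldon~\cite{sts}. They evaluated the quadratic and cubic coefficients numerically for the model of Zhang and Vi\~nals~\cite{zv}, and found that a weakly damped harmonic mode favors a superpattern near $22^\circ$. They left open whether this superpattern is triangular or hexagonal. Topaz and Silber~\cite{ts} identified the damped mode as the one at the difference frequency. Porter, Silber and Topaz~\cite{ps,pts,tps} used weakly broken symmetries and Hamiltonian structure to obtain scaling laws for the quadratic and cubic coefficients, and the sign of the resonant cubic term. These coefficients have since been computed from the Navier--Stokes equations and compared with experiment~\cite{sg,sr}. For simpler model equations, superlattice patterns have been simulated~\cite{rs} and shown to exist~\cite{ir}. To our knowledge $c_1$ and $c_2$ have not been obtained for any hydrodynamic model of Faraday waves, and neither superpattern has been proved stable in one.

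In this paper we show that the mode which selects the angle also selects the displacement. Let $\gamma$ be the damping, and let $\delta$ be the detuning of the difference frequency mode divided by its decay rate. Theorem~\ref{thm:quintic} states that
\[
c_1,\ c_2=\mathcal C\,\frac{\rho^2\,\delta}{(1+\delta^2)^2}+\Ord(\gamma),
\]
where $\gamma\rho$ is the amplitude of the second forcing component and $\mathcal C$ is an explicit function of $m/n$. The leading term involves only three--wave and four--wave interactions, so it is unaffected by the cubic truncation built into the Zhang--Vi\~nals model. Theorem~\ref{thm:stable} turns this formula into a stability result for the partial differential equations when $m/n=6/7$.

Section~\ref{sec:background} sets up the linear problem, the resonant triad and the bifurcation problem. Section~\ref{sec:results} gives the quintic coefficients and then treats the ratio 6/7 in full. Section~\ref{sec:conclusions} discusses the scope of the results. The perturbation calculations and the remainder estimate are in the Appendix. Decimals in our results are rounded values of explicit algebraic expressions.

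\section{Background}\label{sec:background}

\subsection{Linear Results}

Let $m<n$ be co--prime, with $m$ even. We scale length so that the critical wavenumber is 1, and time so that the two forcing frequencies are $2$ and $2+\Omega$. Thus $\Omega=2(n-m)/m$ is the difference frequency. The effective gravity is $G-F(t)$, where
\begin{equation}\label{eq:F}
F(t)=\gamma\bigl[-f\sin 2t+\rho\cos\bigl((2+\Omega)t+\phi\bigr)\bigr]
\end{equation}
has period $T=\pi m$. The bifurcation parameter is $f$. In the Zhang--Vi\~nals model a Fourier mode of the surface height obeys
\begin{equation}\label{eq:hill}
(\partial_t+\gamma k^2)^2h_k+\bigl(\omega(k)^2-kF(t)\bigr)h_k=0,
\qquad \omega(k)^2=Gk+\Gamma k^3 .
\end{equation}

The fundamental wavenumber of the observed superlattice is $\kappa=1/\sqrt7$. We define its detuning $\delta$ by
\begin{equation}\label{eq:delta}
\omega(\kappa)=\Omega+\gamma\kappa^2\delta ,
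\end{equation}
and we let $\gamma\to0$ with $\rho,\phi,\delta$ fixed. In the limit $\omega(1)=1$ and $\omega(\kappa)=\Omega$, so $\Gamma$ and $G$ tend to
\[
\Gamma_*=\tfrac76\bigl(1-\sqrt7\,\Omega^2\bigr),\qquad G_*=1-\Gamma_* .
\]
We write $\omega_*$ for the limiting dispersion relation. Both $\Gamma_*$ and $G_*$ are positive exactly when
\begin{equation}\label{eq:range}
7^{-3/4}<\Omega<7^{-1/4}.
\end{equation}
We assume this from now on. It holds for $m/n=4/5$, $6/7$ and $8/9$. Finally, define $k_n$ by $\omega_*(k_n)=1+\Omega/2$, and put $\rho_c=2(2+\Omega)k_n$. This is the limiting position of the bicritical point.

\begin{lemma}\label{lem:linear}
Let $0<\rho<\rho_c$. For small $\gamma$ there are smooth functions $G$, $\Gamma$ and $f_c=4+\Ord(\gamma)$ of $\gamma$, with $G+\Gamma=1+\Ord(\gamma^2)$, such that (\ref{eq:delta}) holds and the neutral curve has its minimum at $(k,f)=(1,f_c)$. The critical Floquet multiplier is $+1$, and all other wavenumbers are damped at $f=f_c$.
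\end{lemma}

\begin{proof}
Put $h_k=e^{-\gamma k^2t}y$, so that $y''+(\omega^2-kF)y=0$. For small $k$ the solutions $y$ are bounded, by Lyapunov's criterion for Hill's equation. For large $k$ the energy estimate bounds their growth rate by $k\max|F|/2\omega\le\gamma k^2/2$.

For the remaining $k$ we use first order averaging. The growth rate of $y$ is $o(\gamma)$ unless $\omega(k)=\nu/2+\gamma\xi$, with $\xi$ bounded and $\nu$ a forcing frequency. In that case it is the real part of $\gamma[(kA/2\nu)^2-\xi^2+\Ord(\gamma)]^{1/2}$, where $A=f$ or $\rho$ and the bracket is analytic. The tongue with $\nu=2+\Omega$ is therefore damped when $\rho<\rho_c$.

For $\nu=2$, neutrality at $k=1$ and stationarity with respect to $k$ read
\[
f^2/16-\xi^2-1=\Ord(\gamma),\qquad \xi=\Ord(\gamma).
\]
The implicit function theorem solves these near $(f,\xi)=(4,0)$, and the stationary point is the minimum of the tongue. The values of $\omega(1)$ and $\omega(\kappa)$ determine $G$ and $\Gamma$. The multiplier is $+1$ because $T$ is a multiple of $2\pi$.
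\end{proof}

\subsection{The Difference Frequency Triad}

We work on the hexagonal dual lattice generated by two vectors of length $\kappa$ at $120^\circ$. The point with integer coordinates $(a,b)$ has wavenumber $\kappa\sqrt N$, where $N=a^2-ab+b^2$. The critical circle $N=7$ contains the twelve vectors $\pm\K_j$, labeled as in~\cite{sp,sts}:
\begin{align*}
\K_1&=(3,2),&\K_2&=(-1,-3),&\K_3&=(-2,1),\\
\K_4&=(3,1),&\K_5&=(-2,-3),&\K_6&=(-1,2).
\end{align*}
The differences $\K_1-\K_4$, $\K_2-\K_5$ and $\K_3-\K_6$ have $N=1$. Each forms a triad with two critical waves. The three frequencies $1,1,\Omega$ add up to the second forcing frequency, so the drive can feed energy into the triad~\cite{ts,pts}.

The angle between $\K_1$ and $\K_4$ is $\theta_h=21.8^\circ$. If the resonant angle $\theta_r$ is defined by $\omega(2\sin\frac12\theta_r)=\Omega$, then $\delta<0$ is equivalent to $\theta_r>\theta_h$.

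No other mode on the lattice is resonant. Indeed
\begin{equation}\label{eq:nonres}
\omega_*(\kappa\sqrt N)^2=\tfrac16(7-N)\,\Omega^2\sqrt N+\tfrac1{42}(N-1)\sqrt{7N}.
\end{equation}
For $N\ne0,1,7$ both rational coefficients are nonzero, and $N$ and $7N$ have different square--free parts. Hence (\ref{eq:nonres}) is irrational, and the natural frequency is incommensurate with the forcing.

\subsection{Hexagonal Lattice Bifurcation Problem}

Near onset the height is $h=p(t)\sum_jz_je^{i\K_j\cdot{\bf x}}+c.c.+\cdots$, where $p=\cos t+\Ord(\gamma)$ is the neutral solution of (\ref{eq:hill}). A $T$--periodic change of variables makes the equations for the $z_j$ autonomous to any finite order. By~\cite{dss,sp}, symmetry gives them the form
\begin{align}
\dot z_1={}&\lambda z_1+\epsilon\bar z_2\bar z_3
+\gamma\bigl(b_1|z_1|^2+b_2|z_2|^2+b_2|z_3|^2+b_4|z_4|^2+b_5|z_5|^2+b_6|z_6|^2\bigr)z_1\nonumber\\
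&+n_1(z)+c_1z_3^2z_4^2\bar z_6+c_2\bar z_1z_2z_4\bar z_5^2+\Ord(|z|^6),\label{eq:nf}
\end{align}
with real coefficients. The other components follow by symmetry. We have taken a factor $\gamma$ out of the cubic terms, and $n_1$ collects the remaining quartic and quintic terms.

Apart from the two \emph{locking terms}, with coefficients $c_1$ and $c_2$, all terms of degree at most five commute with independent translations of the hexagons $(z_1,z_2,z_3)$ and $(z_4,z_5,z_6)$. We call this enlarged translation group ${\rm T}^4$.

For $\epsilon\ne0$ set
\begin{equation}\label{eq:scale}
z=\frac{\epsilon}{\gamma}\,\zeta,\qquad \lambda=\frac{\epsilon^2}{\gamma}\,\Lambda .
\end{equation}
After a rescaling of time, the cubic truncation becomes
\begin{equation}\label{eq:cubic}
\zeta_1'=\Lambda\zeta_1+\bar\zeta_2\bar\zeta_3+(b_1|\zeta_1|^2+\dots+b_6|\zeta_6|^2)\zeta_1 .
\end{equation}
Table~\ref{tab:eig} lists the equilibria that we need. Their eigenvalues follow from the block circulant form of the Jacobian in polar coordinates; see also~\cite{dss,sts}. The notation is
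\begin{gather*}
\Sigma_1=b_1+2b_2,\qquad \Sigma_2=b_4+b_5+b_6,\\
R=\bigl[\tfrac12\bigl((b_4-b_5)^2+(b_4-b_6)^2+(b_5-b_6)^2\bigr)\bigr]^{1/2}.
\end{gather*}

\begin{table}[ht]
\centering
\caption{Equilibria of (\ref{eq:cubic}), with $r>0$ and $u=1/r$.}\label{tab:eig}
\begin{tabular}{|l|l|}\hline
Planform and branching equation & Eigenvalues divided by $r^2$\\\hline
Simple hexagons, $\zeta=(r,r,r,0,0,0)$ & $u+2\Sigma_1$, \ $-3u$, \ $0$ (twice),\\
$\Lambda=-(u+\Sigma_1)/u^2$ & $2(b_1-b_2-u)$ (twice),\\
 & $\Sigma_2-\Sigma_1-u$ (six times)\\\hline
Super hexagons, all $\zeta_j=r$ & $u+2(\Sigma_1\pm\Sigma_2)$, \ $-3u$ (twice),\\
Super triangles, all $\zeta_j=re^{2\pi i/3}$ & $2(b_1-b_2-u\pm R)$ (twice each),\\
$\Lambda=-(u+\Sigma_1+\Sigma_2)/u^2$ & $0$ (four times)\\\hline
\end{tabular}
\end{table}

Two of the four zero eigenvalues of the superpatterns come from translations. The other two are moved by the locking terms. Put $\Theta_1=\arg z_1z_2z_3$, $\Theta_2=\arg z_4z_5z_6$ and
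\[
I_1=z_3^2z_4^2\bar z_1\bar z_6,\qquad I_2=z_1^2z_5^2\bar z_2\bar z_4,\qquad I_3=z_2^2z_6^2\bar z_3\bar z_5 ,
\]
with $z$ replaced by $\zeta$ when we use scaled variables. Near $\Theta_1=\Theta_2=0$ the angles $\psi_j=\arg I_j-\frac13(\Theta_1+\Theta_2)$ sum to zero modulo $2\pi$ and measure the relative displacement of the hexagons. When all moduli equal $r$ and $\Theta_1=\Theta_2=0$, the locking terms give
\begin{equation}\label{eq:psi}
\dot\psi_j=-(4c_1+5c_2)\,r^4\Bigl(\sin\psi_j-\tfrac13\sum_l\sin\psi_l\Bigr).
\end{equation}
Super hexagons have $\cos\psi_j=1$, and super triangles have $\cos\psi_j=-\frac12$. This is the criterion of~\cite{dss,sp}.

\section{Results}\label{sec:results}

\subsection{The Zhang--Vi\~nals Hydrodynamic Equations}

The equations of~\cite{zv} for the height $h$ and the surface velocity potential $\Phi$ can be written as
\begin{equation}\label{eq:zv}
\partial_th=\gamma\nabla^2h+\frac{\delta H}{\delta\Phi},\qquad
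\partial_t\Phi=\gamma\nabla^2\Phi-\frac{\delta H}{\delta h}.
\end{equation}
Here $H=H_2+H_3+H_4$ is the quartic truncation of the Hamiltonian for deep water waves~\cite{z}:
\begin{align*}
H_2&=\tfrac12\int \Phi\D\Phi+(G-F)h^2+\Gamma|\nabla h|^2,\\
H_3&=\tfrac12\int h\bigl(|\nabla\Phi|^2-(\D\Phi)^2\bigr),\\
H_4&=\tfrac12\int (h\D\Phi)\,\D(h\D\Phi)+h^2(\D\Phi)\nabla^2\Phi-\tfrac14\Gamma|\nabla h|^4 ,
\end{align*}
and $\D$ is the Fourier multiplier $|\bk|$. We take $h$ of zero mean and $\Phi$ modulo constants, both periodic with the dual lattice above. The parameters are those of Lemma~\ref{lem:linear}.

\subsection{The Quintic Coefficients}

The answer involves a three--wave coefficient
\begin{equation}\label{eq:tau}
\tau=\frac{(2-\kappa)\Omega^2+\kappa^2(1+\Omega)}{\Omega(2+\Omega)}
+\frac{\kappa(8-4\kappa-\kappa^2)}{2(4-\Omega^2)}>0
\end{equation}
and a four--wave coefficient
\begin{equation}\label{eq:Q}
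Q=Q_0+\tfrac14\bigl(\chi_2^++\chi_2^-+\chi_3^++\chi_3^-\bigr).
\end{equation}
The terms of $Q$ are
\begin{align*}
Q_0&=\frac12\Bigl[5\kappa-2+3\kappa\Omega^2-\frac32\Gamma_*\kappa^4
-\frac{9\kappa^2\Omega^2}{4(G_*+3\Gamma_*\kappa^2)}\Bigr],\\
\chi_j^\pm&=-j\kappa\Bigl[(a_j^\pm)^2+
\frac{\bigl((1\pm\Omega)a_j^\pm-d_j^\pm\bigr)^2}{\omega_*(j\kappa)^2-(1\pm\Omega)^2}\Bigr],
\end{align*}
where
\begin{align*}
a_2^\pm&=1-\tfrac52\kappa\pm\tfrac32\Omega,& d_2^\pm&=\pm\Omega(1-2\kappa),&\omega_*(2\kappa)^2&=\kappa+\Omega^2,\\
a_3^\pm&=1-\tfrac52\kappa\pm\tfrac12\Omega,& d_3^\pm&=\pm\Omega(1+\tfrac12\kappa),&\omega_*(3\kappa)^2&=4\kappa-\Omega^2 .
\end{align*}

\begin{theorem}\label{thm:quintic}
Let $m$ be even, let (\ref{eq:range}) hold, and fix $\delta$, $\phi$ and $0<\rho<\rho_c$. At $f=f_c$, as $\gamma\to0$, both locking coefficients of (\ref{eq:zv}) satisfy
\begin{equation}\label{eq:main}
c_j=\mathcal C\,\frac{\rho^2\,\delta}{(1+\delta^2)^2}+\Ord(\gamma),
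\qquad \mathcal C=-\frac{7\,\tau^2Q}{64\,\Omega^2}\qquad(j=1,2).
\end{equation}
The same formula holds if the terms of degree five and higher in the water wave Hamiltonian are added to $H$.
\end{theorem}

The proof is in Appendices~\ref{app:trees}--\ref{app:super}. Table~\ref{tab:Q} shows that $\mathcal C>0$ for the three ratios of the form $m/(m+1)$ allowed by (\ref{eq:range}). For each of them, and for small $\gamma$, the locking terms prefer super triangles if $\delta<0$ and super hexagons if $\delta>0$. The forcing phase $\phi$ plays no part at leading order.

\begin{table}[ht]
\centering\small
\caption{Values of (\ref{eq:tau})--(\ref{eq:main}).}\label{tab:Q}
\begin{tabular}{|c|c|c|rrrrr|r|c|}\hline
$m/n$&$\Gamma_*$&$\tau$&$Q_0$&$\chi_2^+$&$\chi_2^-$&$\chi_3^+$&$\chi_3^-$&$Q$&$\mathcal C$\\\hline
4/5&.3950&.8156&$.0287$&$.0593$&$-.4667$&$-.0840$&$-.3199$&$-.1741$&.051\\
6/7&.8237&.7850&$-.0384$&$.0216$&$-.9344$&$-.0253$&$-.1370$&$-.3072$&.186\\
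8/9&.9737&.8022&$-.0572$&$.0132$&$.1209$&$.0154$&$-.0822$&$-.0404$&.045\\\hline
\end{tabular}
\end{table}

Formula (\ref{eq:main}) has a simple interpretation. The triad adds to $b_4$ the gain
\begin{equation}\label{eq:L}
L=\frac{\rho^2\tau^2}{64\,\Omega\kappa\,(1+\delta^2)},
\end{equation}
whose positive sign was predicted in~\cite{pts,tps}. The product $z_3z_4$ forms a stationary grating, which scatters the difference frequency wave at $\K_3-\K_6$ into the one at $\K_1-\K_4$. This shifts the effective detuning by an amount of order $Q|z|^2/\gamma$ that depends on the displacement of the two hexagons. The displacement that moves the mode toward resonance is preferred. Accordingly the leading term of (\ref{eq:main}) equals $(Q/\Omega\kappa)\,dL/d\delta$.

\subsection{Example: $m/n=6/7$}

Now $\Omega=1/3$, $k_n=1.122$ and $\rho_c=5.236$. By (\ref{eq:L}), $L=0.0764\,\rho^2/(1+\delta^2)$, so $0<L<2.1$. To prove stability we need the lower order coefficients and a bound on the higher order terms. These are derived in Appendices~\ref{app:hex}--\ref{app:cm}.

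\begin{proposition}\label{prop:low}
For $m/n=6/7$ and $f=f_c$,
\begin{equation}\label{eq:eps}
\epsilon=\epsilon_5\,\gamma^5\rho^3\sin3\phi+\Ord(\gamma^6),\qquad \epsilon_5=4.98 .
\end{equation}
Up to errors $\Ord(\gamma)$, the cubic coefficients are
\[
b_1=-2.721,\quad b_2=-9.208,\quad b_4=-5.041+L,\quad b_5=-4.967,\quad b_6=-1.603 .
\]
\end{proposition}

The form of (\ref{eq:eps}) is what the broken symmetry arguments of~\cite{ps} lead one to expect. What matters here is that $\epsilon_5\neq0$.

\begin{lemma}\label{lem:cm}
Let $m/n=6/7$. There is a $c>0$, independent of $\gamma$, such that for $|z|\le c\gamma$ and $|f-f_c|\le c$ equations (\ref{eq:zv}) have an attracting, equivariant, $T$--periodic center manifold. On it
\[
\dot z=\lambda z+\sum_{l=2}^6g^{(l)}(z)+\mathcal R(z,t),\qquad
|\mathcal R|+|z|\,|D_z\mathcal R|=\Ord(\gamma^{-5}|z|^7),
\]
where $g^{(l)}$ is homogeneous of degree $l$. The coefficients of $g^{(l)}$ are $\Ord(\gamma^{3-l})$ at $f=f_c$, and they are Lipschitz in $f$ with constant $\Ord(\gamma^{2-l})$.
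\end{lemma}

In the next statement $\epsilon$ is the quadratic coefficient at $f_c$, and $\lambda\sim\gamma(f-f_c)/4$ is the linear growth rate. \emph{Stable} means asymptotically stable, up to translations, under perturbations with the periodicity of the lattice that are small in $H^{9/2}\times H^4$.

\begin{theorem}\label{thm:stable}
Let $m/n=6/7$. Fix $0<\rho<\rho_c$, $\delta\ne0$, a phase $\phi$ with $\sin3\phi\ne0$, and $\Lambda\in[0.04,\,0.2]$. Choose $f$ so that $\lambda=\Lambda\epsilon^2/\gamma$. For all sufficiently small $\gamma$, equations (\ref{eq:zv}) have $T$--periodic simple hexagons, super hexagons and super triangles, with amplitudes given by (\ref{eq:scale}) and Table~\ref{tab:eig} up to relative errors $\Ord(\gamma)$. Moreover:
\begin{enumerate}
\item[(a)] If $\delta<0$, the super triangles are stable and the super hexagons are unstable.
\item[(b)] If $\delta>0$, the super hexagons are stable and the super triangles are unstable.
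\item[(c)] The simple hexagons are stable if $\Lambda<\Lambda_H$ and unstable if $\Lambda>\Lambda_H$, where
\[
\Lambda_H=\lim_{\gamma\to0}\frac{-\Sigma_2}{(\Sigma_2-\Sigma_1)^2}
=\frac{11.611-L}{(9.526+L)^2}\in(0.07,\,0.13).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The cubic truncation.} By Proposition~\ref{prop:low}, in the limit $\gamma\to0$,
\[
\Sigma_1=-21.137,\qquad \Sigma_2=-11.611+L,\qquad b_1-b_2=6.487 .
\]
The quantity $R$ is convex in $L$, and its values at $L=0$ and $L=2.1$ show that $R<3.41$. The eight nonzero eigenvalues of the superpatterns in Table~\ref{tab:eig} are negative when
\[
6.487+R<u<19.05+2L ,
\]
and in particular when $10\le u\le19$. On this interval $\Lambda=(32.748-L-u)/u^2$ decreases from above $0.2$ to below $0.04$. So these eigenvalues are negative for every $\Lambda$ under consideration.

For simple hexagons $\Lambda=(21.137-u)/u^2$. As $\Lambda$ increases from zero, $u$ decreases from $21.137$. All nonzero eigenvalues are negative until $u=\Sigma_2-\Sigma_1=9.526+L$, that is, until $\Lambda=\Lambda_H$. Beyond this point $\Sigma_2-\Sigma_1-u$ is positive.

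\emph{Size of the other terms.} By (\ref{eq:eps}), $|\epsilon|/\gamma$ is of exact order $\gamma^4$, and $f-f_c=\Ord(\gamma^8)$. By Lemma~\ref{lem:cm}, the coefficients of $g^{(l)}$ differ from their values at $f_c$ by $\Ord(\gamma^{10-l})$. This is within the errors already present.

Under the scaling that leads to (\ref{eq:cubic}), a term of degree $l$ is multiplied by a factor of order $\gamma^{4l-13}$. For $l=5$ the factor is $\vartheta=\epsilon^2/\gamma^3$, of exact order $\gamma^7$. The terms in $n_1$ become $\Ord(\gamma^2)$, the term $g^{(6)}$ becomes $\Ord(\gamma^8)$, and $\mathcal R$ becomes $\Ord(\gamma^{10})$. Hence, in $C^1$ on bounded sets,
\begin{equation}\label{eq:split}
\dot\zeta=\frac{\epsilon^2}{\gamma}\bigl[\mathcal G(\zeta)+\vartheta\,\mathcal L(\zeta)+\Ord(\gamma\vartheta)\bigr].
\end{equation}
Here $\mathcal G$ is autonomous, commutes with ${\rm T}^4$, and is within $\Ord(\gamma)$ of the limiting form of (\ref{eq:cubic}). The field $\mathcal L$ consists of the locking terms with their limiting coefficients.

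\emph{Existence.} Let $\Pi$ be the time--$T$ map of (\ref{eq:split}), and put $\sigma=T\epsilon^2/\gamma$. Then $(\Pi-{\rm id})/\sigma$ is within $\Ord(\gamma)$ of the cubic vector field in $C^1$. The complex line on which all $\zeta_j$ are equal is the fixed point subspace of a subgroup ${\rm D}_3$, so $\Pi$ preserves it. Within this line the zeros $r$ and $re^{2\pi i/3}$ of the cubic field are nondegenerate. They therefore persist as fixed points of $\Pi$, and the first remains real by symmetry.

Simple hexagons persist in the same way. Their only zero eigenvalues are due to translations, so (c) follows from the first step.

\emph{Stability of the superpatterns.} Modulo translations, we use as local coordinates the eight quantities $y=(|\zeta_1|,\dots,|\zeta_6|,\Theta_1,\Theta_2)$ and two of the angles $\psi_j$. In these coordinates $\mathcal G$ does not depend on $\psi$, because it commutes with ${\rm T}^4$.

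In the cubic truncation the phase of $\zeta_1$ changes at the rate $-|\zeta_2\zeta_3/\zeta_1|\sin\Theta_1$, and similarly for the other phases. It follows that $\psi'$ has zero derivative with respect to $y$ at both superpatterns. Together with (\ref{eq:psi}), this shows that the Jacobian of $(\Pi-{\rm id})/\sigma$ at either fixed point is
\[
\begin{pmatrix}A+\Ord(\gamma)&\Ord(\vartheta)\\ \Ord(\gamma)&\vartheta\,(\beta I+\Ord(\gamma))\end{pmatrix},
\qquad
\beta=-9\,\mathcal C\,\frac{\rho^2\delta}{(1+\delta^2)^2}\,r^4\cos\psi_j .
\]
The block $A$ has the eight negative eigenvalues found in the first step. Taking the Schur complement of $A$ shows that the other two eigenvalues are $\vartheta(\beta+o(1))$.

Each eigenvalue $\mu$ gives a Floquet multiplier $1+\sigma\mu$, and $\sigma\to0$. The pattern is thus stable if $\beta<0$ and unstable if $\beta>0$. Since $\mathcal C>0$, and $\cos\psi_j$ is $1$ for super hexagons and $-\frac12$ for super triangles, this proves (a) and (b).
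\end{proof}

In our units the 6/7 example of~\cite{sts} has $\gamma\approx0.027$, $\Gamma\approx0.83$, $\rho\approx5.2$, $\phi=7\pi/12$ and $\delta\approx-1.5$. It lies on the triangular side of the resonance. We have not shown that this value of $\gamma$ is small enough for Theorem~\ref{thm:stable} to apply, but the lower order coefficients reported there give a rough check. At $\Gamma=5/6$ formula (\ref{eq:B}) below gives $b_2/b_1=3.15$, against the reported $2.73$. In the normalization of~\cite{sts}, formula (\ref{eq:eps}) gives $|\epsilon|\approx1.8\times10^{-4}$, against the reported $1.4\times10^{-4}$.

\section{Conclusions}\label{sec:conclusions}

For weak damping, the difference frequency mode controls the spatial phases of the $21.8^\circ$ superpattern. The quintic locking coefficients are of order one, although the cubic coefficients are of order $\gamma$, and to leading order they are proportional to the slope of the resonance curve. For 6/7 forcing and $\delta<0$ we have proved that super triangles are stable where simple hexagons lose stability. These are the two patterns in the transition seen in~\cite{kpg}.

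The result also makes a prediction. Changing the base frequency of the drive changes the balance between gravity and surface tension, and so changes $\delta$. A relative change of order $\gamma$ across the resonance exchanges the stability of super triangles and super hexagons. The direction of the exchange is set by the sign of $Q$, which is not the same for all ratios. For instance, $Q$ has a pole at $\Omega=(1-\kappa)/2\approx0.311$ and is positive just below it.

Several questions remain. We have considered only perturbations with the periodicity of the lattice, and we give no explicit bound on $\gamma$. The forcing range in Theorem~\ref{thm:stable} is narrow, as it is in~\cite{sts}, because it is set by the small coefficient $\epsilon$. For 4/5 and 8/9 forcing we have determined which superpattern the locking terms prefer, but not its stability to amplitude perturbations. Finally, the layer used in~\cite{kpg} is too viscous and too shallow for the Zhang--Vi\~nals model. A quantitative comparison with that experiment would require $c_1$ and $c_2$ for the Navier--Stokes equations.

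\appendix
\section{Perturbation Theory}

Unless stated otherwise, $f=f_c$. We write $\av{\cdot}$ for the average over a period $T$. Dot products are bilinear, with no complex conjugation.

\subsection{Expansion of the center manifold}\label{app:trees}

Let $H_{\rm nl}=H-H_2$, and let $H_{\rm nl}'=(\delta H_{\rm nl}/\delta h,\ \delta H_{\rm nl}/\delta\Phi)$. Equations (\ref{eq:zv}) read $M(h,\Phi)=H'_{\rm nl}(h,\Phi)$. On a Fourier mode of wavenumber $s$, the operator $M$ acts as
\[
M_s(X,Y)=\bigl(-(\partial_t+\gamma s^2)Y-(g_s-F)X,\ \ (\partial_t+\gamma s^2)X-sY\bigr),
\]
where $g_s=G+\Gamma s^2$. Its transpose is obtained by replacing $\gamma s^2$ with $-\gamma s^2$. By (\ref{eq:nonres}), for $N\neq0,1,7$ the inverse $M_s^{-1}$ on $T$--periodic functions is smooth in $\gamma$ up to $\gamma=0$. By a \emph{plane wave} of wavenumber $s$ and frequency $\nu$ we mean $(1,i\nu/s)e^{i\nu t}$.

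Let $v=(p,q)$ and $\tilde v=(\tilde p,\tilde q)$ span the kernels of $M_1$ and $M_1^T$. They are smooth in $\gamma$, since the averaged system in Lemma~\ref{lem:linear} has simple eigenvalues. We normalize them so that
\[
v=(\cos t,-\sin t)+\Ord(\gamma),\qquad \tilde v=(\sin t,\cos t)+\Ord(\gamma),\qquad p\tilde q-q\tilde p=1 .
\]
The center manifold $(h,\Phi)=U(z,t)$ and the normal form $\dot z=g(z)$ satisfy, order by order,
\begin{equation}\label{eq:inv}
MU+J\,D_zU\,g=H'_{\rm nl}(U),\qquad J(h,\Phi)=(-\Phi,h).
\end{equation}
Here $U$ is $T$--periodic, with linear part $v\sum_jz_je^{i\K_j\cdot{\bf x}}+c.c.$

Label each monomial by the multiset $\mathcal A$ of its wavevectors. Suppose that $\mathcal A$ has a critical sum, and that no proper part $\mathcal B$ with two or more elements does. Then $g$ does not enter the equation for $U_{\mathcal B}$, and
\[
U_{\mathcal B}=M^{-1}[H_{\rm nl}'(U)]_{\mathcal B},\qquad
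g_{\mathcal A}=\av{\tilde v\cdot[H_{\rm nl}'(U)]_{\mathcal A}} .
\]
Parts with zero sum do not contribute. Repeated substitution writes $g_{\mathcal A}$ as a finite sum of trees. The vertices are derivatives of $H_{\rm nl}$, and the internal edges carry $M_s^{-1}$. The input leaves carry $v$. One output leaf carries $\tilde v$, with wavevector minus the sum of $\mathcal A$.

Two critical modes $u_j=(p_j,q_j)$, whose distinct wavevectors have a sum of length $s$, produce through $H_3$ the source
\begin{equation}\label{eq:S}
S_s(u_1,u_2)=\bigl(-\eta\,q_1q_2,\ \mu\,(p_1q_2+p_2q_1)\bigr),\qquad \eta=\tfrac12s^2,\quad\mu=\eta-s .
\end{equation}
If $u_1,u_2,w$ are plane waves with frequencies satisfying $\nu_1+\nu_2+\nu_3=0$, then
\begin{equation}\label{eq:tri}
\av{S_s(u_1,u_2)\cdot w}=\frac{\mu}{s}\,\nu_3^2+\eta\,\nu_1\nu_2 .
\end{equation}

\subsection{Response of the difference frequency mode}\label{app:pair}

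Let $e$ be the plane wave of wavenumber $\kappa$ and frequency $\Omega$. At $\gamma=0$ the kernel of $M_\kappa$ is spanned by $e$ and $\bar e$.

\begin{lemma}\label{lem:pair}
The responses $w=M_\kappa^{-1}S_\kappa(v,v)$ and $\tilde w=(M_\kappa^T)^{-1}S_\kappa(\tilde v,v)$ satisfy
\[
w=w_0+(Ce+c.c.)+\Ord(\gamma),\qquad \tilde w=\tilde w_0+(\tilde C\bar e+c.c.)+\Ord(\gamma).
\]
Here $w_0$ and $\tilde w_0$ are the solutions at $\gamma=0$ that contain only the frequencies $0,\pm2$, and
\[
C=\frac{\rho\tau e^{i\phi}}{8\Delta},\qquad \tilde C=\frac{-i\rho\tau e^{-i\phi}}{8\Delta},\qquad
\Delta=-2\Omega\kappa(\delta+i).
\]
\end{lemma}

\begin{proof}
Let $P$ be the inverse of the compression of $M_\kappa$ to the orthogonal complement of $e,\bar e$, extended by zero. It is smooth in $\gamma$. Put $e_\gamma=e-PM_\kappa e$ and $e'_\gamma=\bar e-P^TM_\kappa^T\bar e$. With $S=S_\kappa(v,v)$ we have
\begin{equation}\label{eq:schur}
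w=PS+(C_\gamma e_\gamma+c.c.),\qquad
C_\gamma\av{\bar e\cdot M_\kappa e_\gamma}+\bar C_\gamma\av{\bar e\cdot M_\kappa\bar e_\gamma}=\av{e'_\gamma\cdot S}.
\end{equation}
By (\ref{eq:delta}), $\av{\bar e\cdot M_\kappa e_\gamma}=\gamma\Delta+\Ord(\gamma^2)$. The second coefficient is $\Ord(\gamma^2)$, because $2\Omega$ is not a forcing frequency.

Since $0<\Omega<1$, the right side vanishes at $\gamma=0$. At first order, a nonzero average arises only by combining the term $F_+e^{i(2+\Omega)t}$ of $F$, where $F_+=\gamma\rho e^{i\phi}/2$, with waves of frequencies $-1,-1,-\Omega$. This term adds to a wave of wavenumber $s$ a plane wave at the shifted frequency $\nu$, with amplitude $sF_+/(\omega_*(s)^2-\nu^2)$. It may act on either critical wave, giving $\nu=1+\Omega$, or on $\bar e$, giving $\nu=2$. By (\ref{eq:tri}) the three contributions add up to
\[
2\,\frac{F_+}{1-(1+\Omega)^2}\Bigl[\frac\mu\kappa\Omega^2-\eta(1+\Omega)\Bigr]
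+\frac{\kappa F_+}{\Omega^2-4}\Bigl[\frac{4\mu}\kappa+\eta\Bigr]=\tau F_+ .
\]
Each $v$ contains $e^{-it}$ with weight $\frac12$. The right side of (\ref{eq:schur}) is therefore $\tau F_+/4+\Ord(\gamma^2)$, and $C_\gamma=C+\Ord(\gamma)$.

For $\tilde w$ we use the conjugate frequencies. The weight of $e^{it}$ in $\tilde v$ is $-i/2$, so
\begin{equation}\label{eq:return}
\av{e_\gamma\cdot S_\kappa(\tilde v,v)}=-\tfrac i4\tau\bar F_++\Ord(\gamma^2).
\end{equation}
Dividing by $\av{e\cdot M_\kappa^T\bar e}=\gamma\Delta+\Ord(\gamma^2)$ gives $\tilde C$.
\end{proof}

\subsection{Superlattice computation: proof of Theorem~\ref{thm:quintic}}\label{app:super}

\emph{The trees.} The six leaves of a tree for $c_1$ have wavevectors
\begin{equation}\label{eq:six}
\K_3,\ \K_3,\ \K_4,\ \K_4,\ -\K_1,\ -\K_6 ,
\end{equation}
and the output leaf is $-\K_1$. After a rotation, the trees for $c_2$ have the same leaves, with one copy of $\K_3$ as output.

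Pairs from (\ref{eq:six}) have sums with $N\in\{1,3,12,21,28\}$, and triples have sums with $N\in\{4,9,13,49\}$. No internal edge is critical, so the tree expansion applies. The value $N=1$ occurs only for the pairs
\begin{equation}\label{eq:pairs}
\{\K_3,-\K_6\}\quad\hbox{and}\quad\{\K_4,-\K_1\}.
\end{equation}
Every factor $M_\kappa^{-1}$ is thus attached directly to two leaves, and forms with them either $w$ or $\tilde w$. All other edges are regular at $\gamma=0$. Up to an error $\Ord(\gamma)$, we may therefore set $\gamma=0$ in each tree and insert the limits from Lemma~\ref{lem:pair}. We sort the resulting terms by the number of factors $e$ or $\bar e$.

\emph{No such factor.} Apply the reversal $t\to-t$, $\Phi\to-\Phi$. It preserves the vertices, the edges, $v$ and $w_0$, and it changes the sign of $\tilde v$ and $\tilde w_0$. Each term equals its negative, and so vanishes.

\emph{One such factor.} The total frequency is $\pm\Omega$ plus an integer, so the average vanishes.

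\emph{Two such factors.} Both pairs (\ref{eq:pairs}) are present. The rest of the tree has four legs, with wavevectors $\K_3$, $\K_4$, $\K_3-\K_6$ and $\K_4-\K_1$. Let $\mathcal Q$ be the four--linear form given by the sum of all trees with these legs at $\gamma=0$. It involves only $H_3$ and $H_4$. Higher terms of the Hamiltonian are even in $\Phi$ and occur only in the first two cases, which proves the last assertion of the theorem.

The average vanishes unless one of the last two legs carries $e$ and the other $\bar e$. Reversal exchanges $e$ and $\bar e$, so
\[
\mathcal Q(\tilde v,v,e,\bar e)+\mathcal Q(\tilde v,v,\bar e,e)=0,\qquad
Q:=\mathcal Q(v,v,e,\bar e)=\mathcal Q(v,v,\bar e,e)\in\mathbb R .
\]
The first identity removes the terms of $c_2$ in which the output leaf lies in neither pair. For each of $c_1$ and $c_2$ there remains one arrangement, with the output leaf in a pair. Its combinatorial weight is one, since the legs at every vertex have distinct wavevectors. Hence, up to $\Ord(\gamma)$,
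\[
c_j=2Q\,{\rm Re}(C\tilde C)=\frac{\rho^2\tau^2Q}{32}\,{\rm Im}\,\Delta^{-2}
=-\frac{\rho^2\tau^2Q}{64\,\Omega^2\kappa^2}\,\frac{\delta}{(1+\delta^2)^2}.
\]
This is (\ref{eq:main}). It remains to show that $Q$ is given by (\ref{eq:Q}).

\emph{Evaluation of $Q$.} In suitable Cartesian axes the four legs are
\[
\bk_{1,2}=\kappa\bigl(\tfrac{\sqrt3}2,\pm\tfrac52\bigr),\qquad
\bk_{3,4}=\kappa\bigl(-\tfrac{\sqrt3}2,\pm\tfrac12\bigr).
\]
Then $Q$ is one quarter of the sum of the values of $\mathcal Q$ on plane waves with frequencies $(1,-1,\Omega,-\Omega)$ and $(-1,1,\Omega,-\Omega)$.

The vertex $H_4$ contributes
\begin{equation}\label{eq:H4}
-\sum_{i<j}\nu_i\nu_j\bigl(|\bk_i+\bk_l|+|\bk_i+\bk_{l'}|-|\bk_i|-|\bk_j|\bigr)
-\Gamma_*\sum_{\rm pairings}(\bk_i\cdot\bk_j)(\bk_l\cdot\bk_{l'}),
\end{equation}
where $l,l'$ are the two other indices. Terms with $i\le2<j$ cancel between the two choices of frequencies. What remains, for each choice, is $5\kappa-2+3\kappa\Omega^2-\frac32\Gamma_*\kappa^4$.

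The other trees have two $H_3$ vertices. Consider plane waves with directions $\bn_i,\bn_j$. Let their wavevectors add up to $s\bn$, with $|\bn|=1$, and let their frequencies add up to $\nu$. They produce the source $(d,-isa)e^{i\nu t}$, where
\[
a=\nu_i(1-\bn\cdot\bn_i)+\nu_j(1-\bn\cdot\bn_j),\qquad d=\nu_i\nu_j(1+\bn_i\cdot\bn_j).
\]
The response is
\[
\frac{\bigl(s(\nu a-d),\ i(\omega_*(s)^2a-\nu d)\bigr)}{\omega_*(s)^2-\nu^2}\,e^{i\nu t}.
\]
For the pairings $13|24$ and $14|23$, the second pair is the mirror image of the first with opposite frequencies. Its source is $(d,isa)e^{-i\nu t}$, so the tree has the value
\[
-s\Bigl[a^2+\frac{(\nu a-d)^2}{\omega_*(s)^2-\nu^2}\Bigr].
\]
This is unchanged when all frequencies change sign. The three pairings contribute as follows.
\begin{itemize}
\item For $13|24$ we have $s=3\kappa$, $\bn\cdot\bn_1=\frac52\kappa$, $\bn\cdot\bn_3=\frac12$ and $\bn_1\cdot\bn_3=\frac12\kappa$. The two choices of frequencies give $\chi_3^\pm$.
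\item For $14|23$ we have $s=2\kappa$, $\bn\cdot\bn_1=\frac52\kappa$, $\bn\cdot\bn_4=-\frac12$ and $\bn_1\cdot\bn_4=-2\kappa$. This gives $\chi_2^\pm$.
\item For $12|34$ we have $s=\sqrt3\kappa$ and $\nu=a=0$. The two pairs have $d=-\frac32\kappa^2$ and $d'=-\frac32\Omega^2$. For each choice of frequencies the value is $-dd'/g_s$, which is the last term in the bracket of $Q_0$.
\end{itemize}
Adding these contributions gives (\ref{eq:Q}). \qed

\subsection{Hexagonal lattice computation}\label{app:hex}

From here on $m/n=6/7$. By (\ref{eq:inv}), $\epsilon=\av{\tilde v\cdot S_1(v,v)}$. For $s=1$ the right side of (\ref{eq:tri}) is $-\frac14(\nu_1^2+\nu_2^2+\nu_3^2)$.

Measure frequencies in units of $1/3$. The terms of order $\gamma^l$ in $v$ and $\tilde v$ have frequencies reached from $\pm3$ by at most $l$ steps of $\pm6$ or $\pm7$. Three frequencies $\pm3$ add up to $\pm3$ or $\pm9$. At least five steps are needed to bring this total to zero. Up to sign, the only way to do so in five is $9+2\cdot6-3\cdot7=0$. Thus $\epsilon=\Ord(\gamma^5)$, and damping and detuning do not enter the leading term.

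The relevant Fourier coefficients of $F$ are $2i\gamma$ and $\bar F_+$. By (\ref{eq:hill}), a wave of unit amplitude at frequency 3 generates at frequency $j_{ab}=3+6a-7b$ the amplitude $(18i\gamma)^a(9\bar F_+)^bx_{ab}$, where
\[
x_{00}=1,\qquad x_{ab}=\frac{x_{a-1,b}+x_{a,b-1}}{9-j_{ab}^2}\qquad(0\le a\le2,\ 0\le b\le3).
\]
Entries with a negative index are zero. Let $y=x*x$ be the discrete convolution of $x$ with itself. With rows indexed by $a$ and columns by $b$,
\begin{align*}
10^3x&=\begin{pmatrix}1000&-142.857&1.27551&-0.00405\\-13.8889&-31.3492&1.87961&-0.01389\\0.06430&0.56882&0.30605&-0.01082\end{pmatrix},\\
10^3y&=\begin{pmatrix}1000&-285.714&22.9592&-0.37253\\-27.7778&-58.7302&12.6807&-0.64468\\0.32150&1.99007&1.38031&-0.22510\end{pmatrix}.
\end{align*}
Hence
\[
\mathcal S:=\sum_{a,b}j_{ab}^2\,x_{ab}\,y_{2-a,3-b}=-8.09\times10^{-3}.
\]
The three leaves have weights $\frac12,\frac12,-\frac i2$, and $\nu=j_{ab}/3$. Up to $\Ord(\gamma^6)$ we obtain
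\[
\epsilon=2\,{\rm Re}\Bigl[\Bigl(-\frac i8\Bigr)\Bigl(-\frac{3\mathcal S}{36}\Bigr)(18i\gamma)^2(9\bar F_+)^3\Bigr]
=-\frac{9^5\,\mathcal S}{96}\,\gamma^5\rho^3\sin3\phi ,
\]
which is (\ref{eq:eps}).

We also need the second order response on the critical circle, which solves $M_1U=S_1(v,v)-\epsilon Jv$. Split it as in (\ref{eq:schur}), now with the plane waves of frequency $\pm1$ as kernel. The same count of steps shows that the right side of the reduced $2\times2$ system is $\Ord(\gamma^5)$. Its matrix has rank one, with a nonzero singular value of order $\gamma$. Up to a multiple of $v$, the response therefore equals its regular part plus $\Ord(\gamma^4)$.

\subsection{Rhombic lattice computation}\label{app:rhomb}

Closed forms for the cubic coefficients under single frequency forcing go back to~\cite{zv}, and the self--coupling under two--frequency forcing was expanded in~\cite{ts}. We derive here the version needed at the exact critical wavenumber.

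Put $W=p\tilde q+q\tilde p$ and $V=q\tilde q$. For critical wavevectors $\K,\K'$, the trees with four leaves give the cross--coupling coefficient $\mathcal B(|\K+\K'|)+\mathcal B(|\K-\K'|)$, where
\begin{equation}\label{eq:calB}
\mathcal B(s)=\av{\mu YW-\eta XV}-(3-2s)\av{pqW}-\Gamma\bigl(\tfrac12+(\eta-1)^2\bigr)\av{p^3\tilde p}
\end{equation}
and $(X,Y)=M_s^{-1}S_s(v,v)$. The first average is absent when $s=0$. The self--coupling coefficient is $\frac12(\mathcal B(0)+\mathcal B(2))$. For $s=1$ we take the regular part of the response. By Appendix~\ref{app:hex}, this choice and the terms of (\ref{eq:inv}) that contain $\epsilon$ cause an error $\Ord(\gamma^4)$.

We first leave out the resonant part of $w$ in (\ref{eq:schur}). Terms of first order in $F_+$ then have non--integer frequencies and average to zero, so we omit them. From (\ref{eq:hill}) and its adjoint, to first order,
\[
p=\cos t+\gamma(\alpha\sin t+\tfrac14\sin3t),\qquad
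\tilde p=\sin t+\gamma(\tilde\alpha\cos t-\tfrac14\cos3t),
\]
with $q=p'+\gamma p$ and $\tilde q=\tilde p'-\gamma\tilde p$. The growth rate is stationary in $k$ at $k=1$, so
\[
0=\av{\tilde p\,[4\gamma(\partial_t+\gamma)+G+3\Gamma-F]\,p}
=\gamma\bigl[\tfrac12(1+2\Gamma)(\alpha+\tilde\alpha)-1\bigr]+\Ord(\gamma^2).
\]
A shift of time by $\Ord(\gamma)$ changes $F$ only by $\Ord(\gamma^2)$. We may therefore take $\alpha=\tilde\alpha=1/(1+2\Gamma)$. To first order,
\begin{align*}
pq&=-\tfrac12\sin2t+\gamma\bigl[\tfrac12+(\alpha+\tfrac34)\cos2t+\tfrac12\cos4t\bigr],\\
q^2&=\tfrac12(1-\cos2t)-\gamma\bigl[(\alpha+\tfrac14)\sin2t+\tfrac34\sin4t\bigr],\\
W&=\cos2t+\gamma\sin4t,\qquad
V=-\tfrac12\sin2t+\gamma\bigl[\alpha+1+\tfrac34\cos4t\bigr].
\end{align*}
Also $\av{pqW}=\frac\gamma2(\alpha+\frac34)$ and $\av{p^3\tilde p}=\gamma(\frac34\alpha+\frac1{16})$.

At order zero the response is $X=X_0+X_2\cos2t$, $Y=Y_2\sin2t$, with
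\[
X_0=\frac{\eta}{2g_s},\qquad X_2=-\frac{\frac12s\eta+2\mu}{sg_s-4},\qquad Y_2=\frac{g_s\mu+\eta}{sg_s-4}.
\]
At first order only the part $\gamma(X_1\sin2t,\,Y_1\cos2t)$ of the response contributes to (\ref{eq:calB}). It solves $2X_1=sY_1+\sigma_1$ and $-2Y_1=-g_sX_1+\sigma_2$, where
\[
\sigma_1=-s^2X_2+2\mu(\alpha+\tfrac34),\qquad \sigma_2=-s^2Y_2-4X_0-\eta(\alpha+\tfrac14).
\]
The first average in (\ref{eq:calB}) is $\gamma$ times
\[
\tfrac12\mu Y_1+\tfrac14\eta X_1-\eta(\alpha+1)X_0=-\tfrac12(X_2\sigma_2+Y_2\sigma_1)-\eta(\alpha+1)X_0 .
\]
Thus $\mathcal B=\gamma B+\Ord(\gamma^2)$, with
\begin{align}
B={}&s^2X_2Y_2+2X_0X_2+\tfrac12\eta(\alpha+\tfrac14)X_2-\mu(\alpha+\tfrac34)Y_2-\eta(\alpha+1)X_0\nonumber\\
&+(s-\tfrac32)(\alpha+\tfrac34)-\Gamma\bigl(\tfrac12+(\eta-1)^2\bigr)\bigl(\tfrac34\alpha+\tfrac1{16}\bigr).\label{eq:B}
\end{align}

For $s=\kappa$ we must restore the resonant part of $w$. By (\ref{eq:return}) it adds, at leading order,
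\[
2\,{\rm Re}\bigl(-\tfrac i4\tau\bar F_+C\bigr)=\frac{\gamma\rho^2\tau^2}{32}\,{\rm Im}\,\Delta^{-1}=\gamma L .
\]
Write $B_N$ for (\ref{eq:B}) at $s=\kappa\sqrt N$. Up to $\Ord(\gamma)$,
\begin{gather*}
b_1=\tfrac12(B_0+B_{28}),\qquad b_2=B_7+B_{21},\\
b_4=B_1+B_{27}+L,\qquad b_5=B_3+B_{25},\qquad b_6=B_{12}+B_{16}.
\end{gather*}
The values in Table~\ref{tab:B} complete the proof of Proposition~\ref{prop:low}. \qed

\begin{table}[ht]
\centering
\caption{Values of (\ref{eq:B}) for $\Gamma=\Gamma_*=0.82370$, $\alpha=0.37773$.}\label{tab:B}
\begin{tabular}{|r|rrr|r|}\hline
$N$&$X_0$&$X_2$&$Y_2$&$B_N$\\\hline
0&0&0&0&$-2.119$\\
1&0.1215&$-0.1542$&0.0048&$-1.705$\\
3&0.2024&$-0.2219$&0.0051&$-1.434$\\
7&0.2500&$-0.2500$&0&$-1.114$\\
12&0.2698&$-0.1787$&$-0.0724$&$-0.841$\\
16&0.2775&0.1420&$-0.4319$&$-0.762$\\
21&0.2833&$-1.4262$&1.5129&$-8.094$\\
25&0.2863&$-0.7815$&0.7720&$-3.533$\\
27&0.2876&$-0.7050$&0.6999&$-3.336$\\
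28&0.2881&$-0.6798$&0.6798&$-3.324$\\\hline
\end{tabular}
\end{table}

\subsection{Uniform reduction: proof of Lemma~\ref{lem:cm}}\label{app:cm}

\emph{The nonlinearity.} Let $\mathcal X^r=H^{r+1/2}\times H^r$, with zero means. We claim that the nonlinearity of (\ref{eq:zv}) is a continuous polynomial map from $\mathcal X^4$ to $\mathcal X^{5/2}$. This is clear for the capillary term. For the other terms it is enough to bound each Fourier symbol by a constant times the product of the input wavenumbers, since $H^3$ is an algebra.

Let $\bk'$ be the wavevector of $\Phi$, let ${\bf l}$ or ${\bf l}_1,{\bf l}_2$ be those of $h$, and let $\bk$ be the sum. Three symbols need checking. The first two satisfy
\[
|\bk||\bk'|-\bk\cdot\bk'\le2|\bk'||{\bf l}|,\qquad
|\bk'|\,\bigl||\bk'+{\bf l}|-|\bk'|\bigr|\le|\bk'||{\bf l}| .
\]
The third is
\[
|\bk||\bk'|\bigl(|\bk'+{\bf l}_1|+|\bk'+{\bf l}_2|-|\bk|-|\bk'|\bigr).
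\]
Its last factor is a second difference of the modulus. If $\max|{\bf l}_i|\le|\bk'|/4$, that factor is $\Ord(|{\bf l}_1||{\bf l}_2|/|\bk'|)$. Otherwise it is at most $2\min|{\bf l}_i|$ in absolute value, while $|\bk|\le6\max|{\bf l}_i|$. The bound holds in both cases.

\emph{The manifold.} Rescale by $(h,\Phi)=\gamma\hat u$ and $t'=\gamma t$, and treat $f-f_c$ as an extra variable. The quadratic terms are then bounded independently of $\gamma$, and the cubic terms are $\Ord(\gamma)$.

Under the linear evolution at $f_c$, each stable Fourier mode is bounded by $C_0e^{-c_0k^2t'}$, with constants independent of $k$ and $\gamma$. For large $k$ this is the energy estimate in Lemma~\ref{lem:linear}. For the finitely many other lattice modes it follows from averaging. The same argument bounds the center projection and the evolution on the center space. In particular the stable evolution maps $\mathcal X^{5/2}$ to $\mathcal X^4$ with norm at most $C_1(t')^{-3/4}e^{-c_1't'}$, uniformly in $\gamma$.

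We now use the center manifold theorem for nonautonomous semilinear equations~\cite{henry,cl}. Given such a splitting, and a smooth nonlinearity that vanishes to second order, it provides a locally attracting $C^8$ invariant manifold on which the stability of small solutions is decided. The manifold is the fixed point of the Lyapunov--Perron contraction. Its radius and $C^8$ bounds therefore depend only on the constants above, and it inherits the periodicity and the symmetries.

With $Z=z/\gamma$, the reduced equation is $\dot Z=\gamma\hat g(Z,f,t)$, where $\hat g$ is bounded in $C^8$ with respect to $(Z,f)$. We remove the time dependence of its Taylor coefficients through degree six by $T$--periodic equivariant polynomial changes of variable. Each is the identity plus $\Ord(\gamma)$, because the vector field is $\Ord(\gamma)$ and $T$ is fixed. Returning to $z$ multiplies the coefficient $\hat g^{(l)}$ by $\gamma^{2-l}$. This gives the bound on $\mathcal R$ and the Lipschitz constants.

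\emph{The extra factor of $\gamma$.} It remains to show that $\hat g^{(l)}=\Ord(\gamma)$ at $f_c$ for $2\le l\le6$. We show at the same time that the Taylor coefficients $\hat U^{(l)}$ of the rescaled manifold are $\Ord(\gamma)$. Their center components are $\Ord(\gamma)$ by construction.

For $l=2$, all second order responses are bounded in the original variables, by (\ref{eq:nonres}), Lemma~\ref{lem:pair} and Appendix~\ref{app:hex}. So $\hat U^{(2)}=\Ord(\gamma)$, and $\hat g^{(2)}=\Ord(\gamma^5)$.

For $l\ge3$, every source term in the rescaled form of (\ref{eq:inv}) contains either the cubic nonlinearity or some $\hat U^{(j)}$ with $2\le j<l$. By induction the source is $\Ord(\gamma)$. Its averaged center component is $\hat g^{(l)}$, and the decay estimate bounds the stable component of $\hat U^{(l)}$. This completes the induction. \qed

\end{document}
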